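\documentclass[12pt,a4paper]{article}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=3em,itemsep=2pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Open Problem}

\newcommand{\V}[1]{\boldsymbol{#1}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Bin}{\operatorname{Bin}}

\title{Tur\'an densities of $r$-graphs on $r+1$ vertices\\ via linear interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\vspace{-3em}

\begin{abstract}
Let $H_k^r$ denote the $r$-graph that consists of $k$ edges on $r+1$ vertices. Pikhurko, Yang and Zhu recently showed that its \emph{Tur\'an density} $\pi(H_k^r)$ has order $1/r$ for each fixed $k\ge3$, with explicit constants; for example, $\pi(H_3^r)\ge(\me^{-1}-o(1))/r$. This paper gives a short self-contained proof of their theorem, with the same constants, based on interpolating random data by linear maps.

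Also, we use the same construction to show that $\pi(H_k^r)=(1+o(1))k/r$ whenever $k\to\infty$. This was previously known when $k/\log r\to\infty$.
\end{abstract}

\section{Introduction}

An \emph{$r$-graph} is a family of $r$-element sets of vertices, called \emph{edges}. Given an $r$-graph $H$, we write $\mathrm{ex}(n,H)$ for the largest number of edges that an $n$-vertex $r$-graph can have without containing a copy of $H$. By an observation of Katona, Nemetz and Simonovits~\cite{KNS}, the \emph{Tur\'an density}
\[
\pi(H):=\lim_{n\to\infty}\mathrm{ex}(n,H)\Big/\binom nr
\]
is well defined.

Few Tur\'an densities are known exactly when $r\ge3$, so it is natural to ask how they behave as $r$ grows. For $3\le k\le r+1$, let $H_k^r$ be formed by any $k$ of the $r$-subsets of an $(r+1)$-set. Counting edges inside $(r+1)$-sets gives
\begin{equation}\label{eq:upper}
\pi(H_k^r)\le\frac{k-1}{r+1},
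\end{equation}
and Sidorenko sharpened this to $(k-2)/r$ (see~\cite[Section~1]{PYZ} for references).

Matching lower bounds took much longer to find. For $k=3$, a construction of Frankl and F\"uredi~\cite{FF} has density $2^{1-r}$. Sidorenko~\cite{Sid} reached the order $r^{-2}$, Clemen~\cite{Cle} gained a further factor $\sqrt{\log r}$, and Yang and Zhu~\cite{YZ} came within a polylogarithmic factor of $1/r$. The order $1/r$ was attained by Pikhurko, Yang and Zhu~\cite{PYZ} and, independently, by Pickhardt~\cite{Pic}. (We know the latter work only from~\cite{PYZ}, where its result is stated as $\pi(H_3^r)=\Theta(1/r)$.) Our main aim is to give a simpler proof of the following theorem.

\begin{theorem}[{Pikhurko, Yang and Zhu~\cite[Theorem~1.1]{PYZ}}]\label{thm:main}
Fix $k\ge3$ and let $h:=\lfloor(k-1)/2\rfloor$. Then
\[
\liminf_{r\to\infty}r\pi(H_k^r)\ge c_h:=\sup_{\lambda>0}\lambda\me^{-\lambda}\sum_{j=0}^{h-1}\frac{\lambda^j}{j!}.
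\]
\end{theorem}

The proof in~\cite{PYZ} assigns to an $r$-set the kernel of a random $(r-1)\times r$ matrix, sends this kernel to $\operatorname{PG}(3,q)$ by a second random map, and tests whether the image lies in the cap of Bose~\cite{Bose}. The edges inside degenerate $(r+1)$-sets are then deleted. To count the remaining edges, one determines the distribution of the random kernel and builds an independent family of auxiliary kernel vectors that controls the deletions.

We instead let each vertex impose one random equation on an unknown linear map. An $r$-set solves its $r$ equations, and the solution is evaluated at an independent random point. This has two advantages. First, two edges inside an $(r+1)$-set have solutions that differ by a map of rank one, and $H_k^r$-freeness is read off from the image and the kernel of that map, with no case analysis. Second, each condition in the definition of an edge is decided by its own batch of random vectors, so the density is a product of four evident probabilities. Random kernels, the auxiliary vectors and projective geometry are no longer needed. The only non-trivial result that we quote for Theorem~\ref{thm:main} is the Prime Number Theorem, which is also used in~\cite{PYZ}.

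The underlying strategy is that of~\cite{PYZ}, and our construction can be viewed as an affine version of theirs. In particular, we take from that paper the ideas of mapping the edges of an $(r+1)$-set to collinear points, of limiting multiplicities by counting zero coordinates, and of blowing up an $r$-graph on about $r^{5/2}$ vertices. Our paraboloid is the affine part of Bose's quadric. Bases of a finite vector space were used as edges, for a related problem, by Ellis, Ivan and Leader~\cite{EIL}.

Since the translates of a paraboloid along its axis are disjoint, the proof also yields the uniform bound of~\cite[Corollary~1.4]{PYZ}. There, it required a separate analysis of the circular construction from~\cite{Sid}.

\begin{corollary}\label{cor:uniform}
As $r\to\infty$, we have uniformly in $3\le k\le r+1$ that
\[
\pi(H_k^r)\ge\left(\frac1{2\me}-o(1)\right)\frac{k-2}{r}.
\]
\end{corollary}

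Next, let $k$ be large. It is shown in~\cite[Corollaries~1.3 and~1.4]{PYZ} that~\eqref{eq:upper} is asymptotically sharp if $k/\log r\to\infty$, and sharp within a factor $2+o(1)$ if $k\to\infty$. By replacing the paraboloid with the arcs of Denniston~\cite{Den}, we remove this factor.

\begin{theorem}\label{thm:large}
As $k\to\infty$, we have uniformly in $r\ge k-1$ that
\[
\pi(H_k^r)=(1+o(1))\frac kr.
\]
\end{theorem}

\medskip\noindent\textbf{Organization of the paper.} Our notation is collected in Section~\ref{sec:notation}. Section~\ref{sec:main} contains the complete proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:uniform}. Section~\ref{sec:large}, which is not needed for them, proves Theorem~\ref{thm:large}. We close with some remarks and an open problem in Section~\ref{sec:concluding}.

\section{Some notation and conventions}\label{sec:notation}

We write $[n]:=\{1,\dots,n\}$, and $\Bin(n,p)$ for a binomial random variable with $n$ trials and success probability $p$. The field of order $q$ is $\Fq$. A \emph{line} in $\Fq^d$ is a set $\{\V p+t\V g:t\in\Fq\}$ with $\V g\ne\V0$.

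The \emph{density} of an $r$-graph on $n$ vertices is its number of edges divided by $\binom nr$. An $r$-graph is \emph{$m$-sparse} if every $r+1$ vertices span at most $m$ edges. Thus being $H_k^r$-free is the same as being $(k-1)$-sparse.

\section{Lower bounds on \texorpdfstring{$\pi(H_k^r)$}{pi(Hkr)} via interpolation}\label{sec:main}

We first prove a finite statement, which turns any set with few collinear points into a sparse $r$-graph.

\begin{theorem}\label{thm:finite}
Let $q$ be a prime power, let $N\ge r\ge h\ge1$ be integers, and let $X\subseteq\Fq^d$ have at most $m$ points on each line. Then there is an $mh$-sparse $r$-graph on $[N]$ of density at least
\begin{equation}\label{eq:density}
\left(1-\frac1{q-1}\right)\cdot\mathbb P\bigl(\Bin(r,1/q)<h\bigr)\cdot\frac{|X|}{q^d}\cdot\left(1-\frac N{q^d}\right).
\end{equation}
\end{theorem}

\subsection{Construction via interpolation}

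Choose, uniformly and independently, a vector $\V z\in\Fq^r$ and vectors $\V a_v\in\Fq^r$ and $\V b_v\in\Fq^d$ for all $v\in[N]$. Let $G$ consist of the $r$-sets $A\subseteq[N]$ with the following four properties.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E1} The vectors $\V a_v$ with $v\in A$ form a basis of $\Fq^r$. We then let $f_A:\Fq^r\to\Fq^d$ be the linear map with $f_A(\V a_v)=\V b_v$ for all $v\in A$.
\item\label{E2} Fewer than $h$ coordinates of $\V z$ in this basis are zero.
\item\label{E3} The point $f_A(\V z)$ lies in $X$.
\item\label{E4} We have $f_A(\V a_u)\ne\V b_u$ for all $u\in[N]\setminus A$.
\end{enumerate}

\begin{lemma}\label{lem:sparse}
The $r$-graph $G$ is always $mh$-sparse.
\end{lemma}

\begin{proof}
Let $U$ be an $(r+1)$-set that contains an edge $A=U\setminus\{u\}$. The vector $\V g:=\V b_u-f_A(\V a_u)$ is non-zero by~\ref{E4}. For any other edge $B=U\setminus\{v\}$, the map $f_B-f_A$ sends $\V a_u$ to $\V g$ and sends the other $r-1$ vectors of the basis indexed by $B$ to $\V0$. So its image is spanned by $\V g$, and its kernel is spanned by the vectors $\V a_w$ with $w\in A\setminus\{v\}$.

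The image shows that $f_B(\V z)$ lies on the line $\{f_A(\V z)+t\V g:t\in\Fq\}$. Hence, by~\ref{E3}, the edges inside $U$ give at most $m$ different points of $X$.

The kernel shows that $f_B(\V z)=f_A(\V z)$ only if the coordinate of $\V z$ at $v$, in the basis indexed by $A$, is zero. By~\ref{E2}, this leaves at most $h-1$ choices of $B\ne A$. As $A$ was an arbitrary edge inside $U$, each point is given by at most $h$ edges.
\end{proof}

\subsection{Estimating the expected density of \texorpdfstring{$G$}{G}}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Fix an $r$-set $A$. We reveal the random vectors in four rounds, each time conditioning on an outcome of the earlier rounds in which the earlier properties hold.
\begin{enumerate}[label=\arabic*.]
\item Reveal all $\V a_v$. Property~\ref{E1} fails with probability at most $\sum_{i=0}^{r-1}q^{i-r}<1/(q-1)$.
\item Reveal $\V z$. Its coordinates $(\gamma_v)_{v\in A}$ in the basis are independent and uniform, so~\ref{E2} holds with probability $\mathbb P(\Bin(r,1/q)<h)$.
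\item Reveal $\V b_v$ for $v\in A$. Some $\gamma_v$ is non-zero as $h\le r$, so $f_A(\V z)=\sum_{v\in A}\gamma_v\V b_v$ is uniform, and~\ref{E3} holds with probability $|X|/q^d$.
\item Reveal the remaining $\V b_u$. Each equals the already known vector $f_A(\V a_u)$ with probability $q^{-d}$, so~\ref{E4} fails with probability at most $N/q^d$.
\end{enumerate}
Thus the expected density of $G$ is at least~\eqref{eq:density}, and Lemma~\ref{lem:sparse} completes the proof.
\end{proof}

\subsection{Deriving Theorem~\ref{thm:main} and Corollary~\ref{cor:uniform}}

We pass to large vertex sets by the standard blowup argument (compare~\cite{Sid}).

\begin{lemma}\label{lem:blowup}
Let $3\le k\le r+1$. If there is a $(k-1)$-sparse $r$-graph $G$ on $[N]$ of density~$p$, then $\pi(H_k^r)\ge p\,(1-r^2/(2N))$.
\end{lemma}

\begin{proof}
Give each of $n$ vertices an independent uniform \emph{type} in $[N]$. Take as edges the $r$-sets whose types are distinct and form an edge of $G$. The expected density is at least $p\,(1-\binom r2/N)$. An $(r+1)$-set spans at most $k-1$ edges if its types are distinct, and at most $2\le k-1$ edges otherwise. Now let $n\to\infty$.
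\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\lambda>0$ and let $r\to\infty$. By the Prime Number Theorem, we can choose an odd prime $q$ with $r/q\to\lambda$. Take a non-square $\nu\in\Fq$ and consider the paraboloid
\[
X:=\{(x,y,x^2-\nu y^2):x,y\in\Fq\}\subseteq\Fq^3,
\]
which has $q^2$ points. A line with direction $(g_1,g_2,g_3)$ meets $X$ exactly once if $g_1=g_2=0$. Otherwise its points in $X$ are given by a quadratic equation with leading coefficient $g_1^2-\nu g_2^2\ne0$. So each line contains at most two points of $X$.

Apply Theorem~\ref{thm:finite} with $d=3$, $m=2$ and $N:=\lceil r^{5/2}\rceil$, and then Lemma~\ref{lem:blowup}, noting that $2h\le k-1$. Since $1/(q-1)$, $N/q^3$ and $r^2/N$ all tend to $0$, we obtain
\[
r\pi(H_k^r)\ge(1-o(1))\,\frac rq\,\mathbb P\bigl(\Bin(r,1/q)<h\bigr)\longrightarrow\lambda\me^{-\lambda}\sum_{j=0}^{h-1}\frac{\lambda^j}{j!}.
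\]
It remains to take the supremum over $\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
Repeat the last proof with $\lambda=1$ and $h=1$, replacing $X$ by the union of $\ell:=\lfloor(k-1)/2\rfloor\le q$ of its translates along the third axis. This union has $\ell q^2$ points, with at most $2\ell\le k-1$ on each line. So $r\pi(H_k^r)\ge(\me^{-1}-o(1))\ell$, where the error term does not depend on $k$, and $\ell\ge(k-2)/2$.
\end{proof}

\section{Lower bounds from maximal arcs}\label{sec:large}

To prove Theorem~\ref{thm:large}, we apply Theorem~\ref{thm:finite} with $d=2$. The plane contains almost optimal sets $X$, which come from the following classical construction. We include its short proof.

\begin{lemma}[Denniston~\cite{Den}]\label{lem:arc}
If $s\le q$ are powers of $2$, then some $D\subseteq\Fq^2$ with $|D|\ge(s-1)q$ has at most $s$ points on each line.
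\end{lemma}

\begin{proof}
The map $t\mapsto t^2+t$ on $\Fq$ is two-to-one, so it misses some value $\delta$. Then $Q(x,y):=x^2+xy+\delta y^2$ vanishes only at the origin. Let $D:=Q^{-1}(W)$, where $W$ is an additive subgroup of $\Fq$ of order $s$.

As $Q(t\V g)=t^2Q(\V g)$, the form $Q$ maps each of the $q+1$ lines through the origin bijectively onto $\Fq$. So these lines have $s$ points in $D$ each, and $|D|=1+(s-1)(q+1)$.

On any other line, $Q(\V p+t\V g)=Q(\V p)+\beta t+Q(\V g)t^2$ for some $\beta\in\Fq$. The map $t\mapsto\beta t+Q(\V g)t^2$ is additive and has at most two zeros. Since $Q$ omits the value $0$ on this line, it maps the line two-to-one onto the complement of a subgroup of index $2$. This complement contains at most half of $W$, so the line has at most $s$ points in $D$.
\end{proof}

\begin{lemma}\label{lem:plane}
Fix $0<\varepsilon<1/2$. If $m$ is a sufficiently large integer and $q\ge m$ is a power of~$2$, then some $X\subseteq\Fq^2$ with $|X|\ge(1-2\varepsilon)mq$ has at most $m$ points on each line.
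\end{lemma}

\begin{proof}
First, suppose that $m\le\varepsilon q$. Let $s$ be the power of $2$ with $\varepsilon m/2<s\le\varepsilon m$, and let $X$ be the union of $\ell:=\lfloor m/s\rfloor$ independent uniform translates of the set $D$ from Lemma~\ref{lem:arc}. Each line has at most $\ell s\le m$ points in $X$. Put $p:=(s-1)/q$. Then $\ell p\le\varepsilon$ and $\ell pq\ge m-s-m/s\ge(1-\varepsilon)m-2/\varepsilon$, so
\[
\mathbb E|X|\ge q^2\bigl(1-(1-p)^\ell\bigr)\ge q^2\ell p\,(1-\varepsilon/2)\ge(1-2\varepsilon)mq.
\]

Next, suppose that $m>\varepsilon q$. Put each point into $X$ independently with probability $(1-\varepsilon)m/q$. By the Chernoff Bound, each of the $q^2+q=O(m^2)$ lines receives more than $m$ points with probability $\me^{-\Omega(m)}$, and $|X|<(1-2\varepsilon)mq$ also has probability $\me^{-\Omega(m)}$. So some outcome avoids all these events.
\end{proof}

With $d=2$, the bound~\eqref{eq:density} is useful only for $N<q^2$, which is too small for Lemma~\ref{lem:blowup}. We therefore modify the blowup so that an edge may repeat a few types.

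\begin{lemma}\label{lem:repeat}
Let $N\ge r$, $j\ge0$ and $2j+3\le k\le r+1$. If there is a $(k-2j-3)$-sparse $r$-graph $G$ on $N+j$ vertices of density $p$, then
\[
\pi(H_k^r)\ge p\left(1-\frac{r^2}{2N(j+1)}\right).
\]
\end{lemma}

\begin{proof}
Label the vertices of $G$ by $[N+j]$ uniformly at random and, independently, choose a uniform map $\tau:[n]\to[N]$ of types. For $S\subseteq[n]$, define
\[
\rho(S):=|S|-|\tau(S)|\quad\text{and}\quad\widehat S:=\tau(S)\cup\{N+1,\dots,N+\rho(S)\},
\]
so that $|\widehat S|=|S|$. Take as edges the $r$-sets $A\subseteq[n]$ with $\rho(A)\le j$ and $\widehat A\in G$.

The number $\rho(A)$ is at most the number of pairs in $A$ of equal type. By Markov's inequality, $\mathbb P(\rho(A)>j)\le\binom r2/(N(j+1))$. Given any $\tau$ with $\rho(A)\le j$, we have $\widehat A\in G$ with probability $p$. So the expected density is at least the claimed bound.

Let $U$ be an $(r+1)$-set that contains an edge. Then $\rho(U)\le j+1$, so at most $2j+2$ vertices of $U$ share their type with another vertex of $U$. For each remaining vertex $u$, the set $A=U\setminus\{u\}$ satisfies $\widehat A=\widehat U\setminus\{\tau(u)\}$. These are distinct $r$-subsets of the $(r+1)$-set $\widehat U$, and at most $k-2j-3$ of them belong to $G$. Hence $U$ spans at most $k-1$ edges. Now let $n\to\infty$.
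\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
By~\eqref{eq:upper}, only the lower bound needs a proof. Fix a small $\varepsilon>0$, put $L:=\varepsilon^{-3}$, and let $k\to\infty$. Let $q$ be the power of $2$ for which $\lambda:=r/q$ lies in $[L,2L)$, and define
\[
h:=\lceil(1+\varepsilon)\lambda\rceil,\quad j:=\lceil2L^2/\varepsilon^2\rceil,\quad N:=\lceil\varepsilon q^2\rceil,\quad m:=\left\lfloor\frac{k-2j-3}{h}\right\rfloor.
\]
Since $h$ and $j$ are bounded, $m=(1-o(1))k/h\to\infty$. Also, $m\le r/\lambda=q$. Chebyshev's inequality gives $\mathbb P(\Bin(r,1/q)\ge h)\le1/(\varepsilon^2\lambda)\le\varepsilon$.

Apply Theorem~\ref{thm:finite} on $N+j$ vertices to the set $X$ from Lemma~\ref{lem:plane}. We obtain a $(k-2j-3)$-sparse $r$-graph of density at least $(1-4\varepsilon-o(1))m/q$. As
\[
\frac{r^2}{2N(j+1)}\le\frac{\lambda^2}{2\varepsilon j}\le\varepsilon
\quad\text{and}\quad
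hq\le(1+\varepsilon)r+q\le(1+2\varepsilon)r,
\]
Lemma~\ref{lem:repeat} gives
\[
\pi(H_k^r)\ge(1-5\varepsilon-o(1))\frac{k}{hq}\ge(1-7\varepsilon-o(1))\frac kr.
\]
Since $\varepsilon$ was arbitrary, the theorem follows.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The dimension $d=3$ in Section~\ref{sec:main} is dictated by two competing errors. Lemma~\ref{lem:blowup} needs $N$ to be much larger than $r^2$, while~\ref{E4} needs $N$ to be much smaller than $q^d$, and $q$ has order $r$. Lemma~\ref{lem:repeat} allows $d=2$ at the price of an additive constant in $k$, which is why it helps only when $k$ is large.

We have not revisited the other results of~\cite{PYZ}, namely the explicit error term for the circular construction and the bounds for augmentations. In particular, that error term is more precise than Theorem~\ref{thm:large} when $k$ grows quickly with $r$.

Theorem~\ref{thm:large} implies that $\liminf_{r\to\infty}r\pi(H_k^r)=(1-o(1))k$ as $k\to\infty$, about twice the bound of Theorem~\ref{thm:main}. We do not know the order of the error term.

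\begin{problem}
Is there a constant $C$ such that $\liminf_{r\to\infty}r\pi(H_k^r)\ge k-C$ for every $k\ge3$?
\end{problem}

\begin{thebibliography}{KNS64}

\bibitem[Bos47]{Bose}
R.~C. Bose.
Mathematical theory of the symmetrical factorial design.
\emph{Sankhy\=a}, 8:107--166, 1947.

\bibitem[Cle24]{Cle}
F.~C. Clemen.
Applications of sparse hypergraph colorings.
arXiv:2406.01499, 2024.

\bibitem[Den69]{Den}
R.~H.~F. Denniston.
Some maximal arcs in finite projective planes.
\emph{J. Combin. Theory}, 6:317--319, 1969.

\bibitem[EIL24]{EIL}
D.~Ellis, M.-R. Ivan, and I.~Leader.
Tur\'an densities for daisies and hypercubes.
\emph{Bull. Lond. Math. Soc.}, 56:3838--3853, 2024.

\bibitem[FF84]{FF}
P.~Frankl and Z.~F\"uredi.
An exact result for 3-graphs.
\emph{Discrete Math.}, 50:323--328, 1984.

\bibitem[KNS64]{KNS}
G.~Katona, T.~Nemetz, and M.~Simonovits.
On a problem of Tur\'an in the theory of graphs.
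\emph{Mat. Lapok}, 15:228--238, 1964.

\bibitem[Pic26]{Pic}
J.~Pickhardt.
Work of 2026, as cited in~\cite{PYZ}.

\bibitem[PYZ26]{PYZ}
O.~Pikhurko, J.~Yang, and X.~Zhu.
Tur\'an densities of hypergraph augmentations.
arXiv:2610.11757, 2026.

\bibitem[Sid24]{Sid}
A.~Sidorenko.
Tur\'an numbers of $r$-graphs on $r+1$ vertices.
\emph{J. Combin. Theory Ser. B}, 169:150--160, 2024.

\bibitem[YZ26]{YZ}
J.~Yang and X.~Zhu.
Near-optimal Tur\'an densities of $r$-graphs on $r+1$ vertices.
arXiv:2608.18924, 2026.

\end{thebibliography}

\end{document}
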